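\documentclass[a4paper,11pt]{amsart}

\title{A short proof of a lower bound for the number of Egyptian fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{abstract}
Let $E_N$ be the set of rational numbers that are sums of distinct unit fractions with denominators
at most $N$. Bettin, Greni\'e, Molteni and Sanna proved that
\[
\frac{\ln |E_N|}{\ln 2}\geq\Big(2-\frac{3}{\ln_k N}\Big)\frac{N}{\ln N}\prod_{j=3}^{k}\ln_j N
\]
whenever $k\geq4$ and the $k$-fold logarithm $\ln_k N$ is at least $3/2$. We give a short proof of
their theorem, with the same constants and in the same ranges. The main point is that, once $\ln_3N$
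is shifted by $3/2$, the bound passes from $k$ to $k+1$ by convexity, with no error term.
\end{abstract}

\maketitle

\section{Introduction}

Sums of reciprocals of distinct positive integers are called \emph{Egyptian fractions}. Each positive
rational has many such representations, and much of the literature asks how short or how numerous they
can be. For instance, Bloom and van Doorn~\cite{BloomVanDoorn}, simplifying an argument released by
OpenAI, show that $O(\ln\ln b)$ terms suffice for any $a/b\in(0,1)$, while Conlon et
al.~\cite{ConlonEtAl} count the representations of $1$ with bounded denominators.

Here we count values rather than representations, that is, the elements of
\[
E_N:=\Big\{\sum_{n\in S}\frac1n\colon S\subseteq\{1,\dots,N\}\Big\}.
\]
This question appears in the book of Erd\H{o}s and Graham~\cite[p.~43]{ErdosGraham}. Bleicher and
Erd\H{o}s bounded $|E_N|$ from both sides in~\cite{BleicherErdos2}. In~\cite{BleicherErdos3}, by
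counting products of rapidly increasing primes, they obtained
\[
\ln|E_N|\geq\ln2\,\frac{N}{\ln N}\prod_{j=3}^{k}\ln_jN
\qquad\text{for $k\geq4$ and $\ln_kN\geq k$.}
\]
Bettin, Greni\'e, Molteni and Sanna~\cite[Th.~1]{BGMS} replaced the threshold $k$ by an absolute
constant, which improves the order of growth. Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{thm:main}
Let $N$ and $k$ be positive integers. Then
\[
\ln|E_N|\geq2\ln2\,\frac{N}{\ln N}\times
\begin{cases}
1 & \text{if }\ln_2N\geq1,\\[1ex]
\ln_3N & \text{if }\ln_3N\geq1,\\
\displaystyle\Big(1-\frac{3/2}{\ln_kN}\Big)\prod_{j=3}^{k}\ln_jN
  & \text{if $k\geq4$ and }\ln_kN\geq3/2.
\end{cases}
\]
\end{theorem}

The framework is that of~\cite{BGMS}, which in turn builds on~\cite{BleicherErdos3}. One counts the
integers $n$ with $|E_n|=2|E_{n-1}|$, using the fact that this property survives multiplication by a
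large prime, and partial summation turns the count into an integral recursion. In particular,
Lemma~\ref{lem:lift} below is taken from~\cite{BGMS}, and the first half of Lemma~\ref{lem:count}
streamlines an argument given there. We prove both in full.

What is new is the treatment of the recursion. In~\cite{BGMS} it is solved by a sequence of iterated
integrals. These are compared with products of logarithms through integration by parts, the first three
being estimated separately, and the errors made at all levels are then summed. We instead write the last
factor in Theorem~\ref{thm:main} as $B_k(\ln_3N)$ and prove the stronger bound in which it is replaced by
$B_k(\ln_3N+3/2)$. For $k=3$ this is exactly the second case of the theorem. The step from $k$ to $k+1$
is the same for all $k$, and comes down to the convexity of $B_k$ and the inequality $e+7/4<e^{3/2}$.

The shift also leaves enough room to truncate the recursion early, so that the primes too small to be
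used can be counted trivially. As a result we need no upper estimate for the prime-counting function and
no computer verification. What remains of the numerical work is a list of $33$ integers and a few
comparisons of constants, all displayed below. We quote only two classical estimates~\cite[Cor.~1 to
Th.~2, and Th.~12]{RosserSchoenfeld}:
\begin{equation}\label{eq:RS}
\pi(t)\geq\frac{t}{\ln t}\quad(t\geq17),
\qquad\qquad
\lcm\{1,\dots,m\}\leq e^{1.04m}<3^m\quad(m\geq1).
\end{equation}

\section*{Notation}
Throughout, $p$ denotes a prime and $\pi(t)$ is the number of primes up to $t$. We put $\ln_1:=\ln$ and
$\ln_{k+1}:=\ln\circ\ln_k$. For a function with a corner, $f'$ means the right derivative.

\section{Proof of Theorem~\ref{thm:main}}

Let $\UU$ be the set of positive integers $n$ such that $1/n$ is not of the form $\sum_{j<n}w_j/j$ with
all $w_j\in\{-1,0,1\}$. For real $x\geq1$ put
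\[
u(x):=\sum_{m\in\UU,\ m\leq x}1,
\qquad
R(x):=\sum_{m\in\UU,\ m\leq x}\frac1m.
\]
The set $E_n$ is the union of $E_{n-1}$ and $E_{n-1}+1/n$, where $E_0=\{0\}$, and these two sets are
disjoint when $n\in\UU$. Therefore
\begin{equation}\label{eq:doubling}
\ln|E_N|\geq u(N)\ln2,
\end{equation}
and our task is to bound $u$ from below. Let $d_m:=\lcm\{1,\dots,m\}$ and $g_m:=\sum_{j\leq m}d_m/j$.
The first four values of $g_m$ are $1,3,11,25$, and $m\leq g_m\leq m3^m$ by~\eqref{eq:RS}.

\begin{lemma}\label{lem:lift}
If $m\in\UU$ and $p>g_m$, then $mp^a\in\UU$ for every integer $a\geq1$.
\end{lemma}
\begin{proof}
Suppose that $1/(mp^a)=\sum_{n<mp^a}w_n/n$ with $w_n\in\{-1,0,1\}$. Moving the terms with $p^a\mid n$ to
the left and multiplying by $d_mp^a$, we get
\[
d_m\Big(\frac1m-\sum_{j<m}\frac{w_{jp^a}}{j}\Big)
=d_m\sum_{n<mp^a,\ p^a\nmid n}w_n\frac{p^a}{n}.
\]
On the left is an integer of absolute value at most $g_m<p$, which is nonzero because $m\in\UU$. Every
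term on the right has positive $p$-adic valuation, so $p$ divides this integer. This is impossible.
\end{proof}

Clearly $1\in\UU$. Applying Lemma~\ref{lem:lift} with $m=1,2,3$ in turn, we see that $\UU$ contains all
prime powers, all $2p^a$ with $p\geq5$, and $39$. In particular, it contains the $33$ numbers
\begin{equation}\label{eq:list}
\begin{gathered}
1,2,3,4,5,7,8,9,10,11,13,14,16,\\
17,19,22,23,25,26,27,29,31,32,34,37,38,39,41,43,46,47,49,50.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:count}
We have
\begin{align}
u(x)&\geq\frac{2x}{\ln x} &&\text{if }x\geq16,\label{eq:first}\\
u(x)&\geq\frac{x}{\ln x}\,R\big(\tfrac25\ln x\big) &&\text{if }\ln x\geq15.\label{eq:recursion}
\end{align}
\end{lemma}
\begin{proof}
Write $L:=\ln x$, and suppose that $y\geq4$ and $x\geq17y$. Consider the products $mp\leq x$ with
$m\in\UU$, $m\leq y$ and $p>g_m$. They lie in $\UU$ by Lemma~\ref{lem:lift}. Since $p>m$, the largest
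prime factor of $mp$ is $p$, and it is not repeated. Hence these products differ from one another and
from the eleven elements $1,4,8,9,16,25,27,32,49,50,64$ of $\UU$. For $m\leq y$, by~\eqref{eq:RS},
\[
\pi\Big(\frac xm\Big)\geq\frac{x}{m(L-\ln m)}\geq\frac{x}{mL}+\frac{x\ln m}{mL^2}.
\]
We sum over $m$. As $\frac{\ln2}{2}+\frac{\ln3}{3}+\frac{\ln4}{4}>1$, this gives
\begin{equation}\label{eq:master}
u(x)\geq\frac xL\,R(y)+\frac{x}{L^2}+11-\sum_{1\leq m\leq y}\pi(g_m).
\end{equation}

If $L\geq15$, we take $y=2L/5$. Then~\eqref{eq:recursion} follows, because
\[
\sum_{1\leq m\leq y}\pi(g_m)\leq\sum_{1\leq m\leq y}m3^m\leq\tfrac32\,y\,3^y
\leq Lx^{0.44}\leq\frac{x}{L^2}.
\]
Here we used $\frac25\ln3<0.44$ and $3(\ln L)/L\leq(\ln15)/5<0.56$.

If $x\geq68$, we take $y=4$. Then $R(4)=2+\frac1{12}$ and the sum in~\eqref{eq:master} is
$0+2+5+9=16$, so
\[
u(x)-\frac{2x}{L}\geq\frac{x}{12L}+\frac{x}{L^2}-5.
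\]
The right-hand side is increasing in this range and equals $0.16\ldots$ at $x=68$, which
gives~\eqref{eq:first}. If $50\leq x\leq68$, then $u(x)\geq33>136/\ln68\geq2x/L$. Finally, if
$16\leq x\leq50$, the list~\eqref{eq:list} shows that $u(x)\geq x/2+4$. This is at least $2x/\ln x$,
since the latter function is below $12$ at $x=16$ and has derivative $2(L-1)/L^2\leq1/2$.
\end{proof}

For $k\geq3$, define $B_k\colon\R\to[0,+\infty)$ by
\[
B_3(t):=\max\{t-\tfrac32,\,0\},
\qquad
B_{k+1}(t):=
\begin{cases}
t\,B_k(\ln t)&\text{if }t>1,\\
0&\text{if }t\leq1.
\end{cases}
\]
Unwinding the definition, we find that
\begin{equation}\label{eq:product}
B_k(\ln_3N)=\big(\ln_kN-\tfrac32\big)\prod_{j=3}^{k-1}\ln_jN
\qquad\text{if }\ln_kN\geq3/2,
\end{equation}
which is the factor in the third case of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:convex}
Let $k\geq3$. The function $B_k$ is convex, nondecreasing, and zero on $(-\infty,3/2]$. Moreover,
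$B_{k+1}$ is zero on $(-\infty,e^{3/2}]$, and
\begin{equation}\label{eq:tangent}
B_{k+1}'(t)\leq B_k(1+\ln t)\qquad\text{for }t>1.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is clear for $B_3$. Assume it for $B_k$. Then $B_{k+1}$ is continuous and zero on
$(-\infty,e^{3/2}]$, and for $t>1$ we have
\[
B_{k+1}'(t)=B_k(\ln t)+B_k'(\ln t).
\]
This is nonnegative and nondecreasing, so the first assertion holds for $B_{k+1}$. It is also at most
$B_k(1+\ln t)$, because the graph of $B_k$ lies above its tangent at $\ln t$.
\end{proof}

We can now prove the shifted form of the bound.

\begin{lemma}\label{lem:shifted}
If $k\geq3$ and $\ln_3x\geq1$, then
\[
u(x)\geq\frac{2x}{\ln x}\,B_k\big(\ln_3x+\tfrac32\big).
\]
\end{lemma}
\begin{proof}
Put $y:=\frac25\ln x$. Since $\ln x\geq e^e>15$, we have $y>6$, and by~\eqref{eq:recursion} it is enough
to show that $R(y)\geq2B_k(\ln_3x+3/2)$. We argue by induction on $k$, using the inequality
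\begin{equation}\label{eq:xy}
\ln_3x\leq\ln(1+\ln y)\leq\ln_2y+\frac1{\ln y}
\end{equation}
and the partial summation formula
\begin{equation}\label{eq:abel}
R(y)=\frac{u(y)}{y}+\int_1^y\frac{u(v)}{v^2}\dd v.
\end{equation}

For $k=3$ we need $R(y)\geq2\ln_3x=2\ln_2(5y/2)$. For $6<y\leq9$ and for $9\leq y\leq16$ this follows
from~\eqref{eq:list}, which gives respectively
\[
R(5)>2.28>2\ln_2(22.5)
\qquad\text{and}\qquad
R(9)>2.66>2\ln_2(40).
\]
Let $y\geq16$. The interval $[1,16]$ contributes $\sum_{m\in\UU,\,m\leq16}(\frac1m-\frac1{16})
>2.25>2\ln_2(16)$ to the integral in~\eqref{eq:abel}, again by~\eqref{eq:list}. Hence~\eqref{eq:first}
yields
\begin{equation}\label{eq:integral}
\int_1^y\frac{u(v)}{v^2}\dd v\geq2\ln_2(16)+\int_{16}^y\frac{2\dd v}{v\ln v}=2\ln_2y.
\end{equation}
It also yields $u(y)/y\geq2/\ln y$, so $R(y)\geq2\ln_3x$ by~\eqref{eq:abel} and~\eqref{eq:xy}.

Now assume the lemma for some $k\geq3$. We may suppose that $\ln_3x+3/2>e^{3/2}$, as otherwise the bound
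for $k+1$ is zero. Since
\[
e+\tfrac74=4.46\ldots<4.48\ldots=e^{3/2},
\]
we then have $\ln_3x>e+1/4$. In particular $\ln y>4$, and~\eqref{eq:xy} gives
$\ln_2y\geq\ln_3x-1/4>e$. The same numerical inequality shows that $B_{k+1}(e+7/4)=0$, and that
$w+7/4\leq e^{1/2}w$ for all $w\geq e$. Thus, by~\eqref{eq:tangent},
\[
B_{k+1}'\big(w+\tfrac74\big)\leq B_k\big(\ln w+\tfrac32\big)\qquad\text{for }w\geq e.
\]
We insert the inductive hypothesis in~\eqref{eq:abel} for $\ln_3v\geq1$ and substitute $w=\ln_2v$. This
gives
\begin{align*}
R(y)&\geq2\int_e^{\ln_2y}B_k\big(\ln w+\tfrac32\big)\dd w
\geq2\int_e^{\ln_2y}B_{k+1}'\big(w+\tfrac74\big)\dd w\\
&=2B_{k+1}\big(\ln_2y+\tfrac74\big)
\geq2B_{k+1}\big(\ln_3x+\tfrac32\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we start from~\eqref{eq:doubling}. If $\ln_2N\geq1$, then the integer $N$ is at least $16$
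and~\eqref{eq:first} applies. The second case is Lemma~\ref{lem:shifted} with $k=3$. In the third case
$\ln_3N\geq1$, and the claim follows from Lemma~\ref{lem:shifted} and~\eqref{eq:product}, because
$B_k(\ln_3N+3/2)\geq B_k(\ln_3N)$.
\end{proof}

\begin{remark}
The proof in~\cite{BGMS} in fact allows $1.4$ in place of $3/2$. With a small addition, ours allows
$5/4$. Replace $3/2$ by $5/4$ in the definition of $B_3$, in~\eqref{eq:product}, and in
Lemmas~\ref{lem:convex} and~\ref{lem:shifted}. Only the inductive step of the latter needs to be changed.
Now $B_4(15/2)=5.73\ldots$ and $B_j(15/2)=0$ for $j\geq5$, so $B_{k+1}(15/2)<6$. By convexity,
$B_{k+1}(s+5/4)\leq s$ for $0\leq s\leq25/4$, so the case $k=3$ settles the range $\ln_3x\leq25/4$.
Beyond it we have $\ln_2y\geq\ln_3x-1/4>6$. By~\eqref{eq:integral}, the part $v\leq\exp(e^6)$ of the
integral in~\eqref{eq:abel} is at least $12$. Since $w+3/2\leq e^{1/4}w$ for $w\geq6$, we obtain as
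before
\[
R(y)\geq12+2\int_6^{\ln_2y}B_{k+1}'\big(w+\tfrac32\big)\dd w
\geq2B_{k+1}\big(\ln_2y+\tfrac32\big)\geq2B_{k+1}\big(\ln_3x+\tfrac54\big).
\]
\end{remark}

\end{document}
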